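\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\numberwithin{equation}{section}
\calclayout

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem*{theo*}{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{exam}[prop]{Example}

\newcommand{\bF}{\mathbb F}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\rD}{\mathsf D}
\newcommand{\rH}{\mathrm H}
\newcommand{\rK}{\mathrm K}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\RHom}{\operatorname{RHom}}

\title[Linearizable surfaces]{Linearizable surfaces and exceptional sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that linearizable $G$-surfaces carry full $G$-equivariant exceptional sequences. A computation with four divisor classes takes the place of Sarkisov links and of the classification of actions.
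\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}

Fix a finite group $G$ and an algebraically closed field $k$ of characteristic zero. By a {\em $G$-surface} we mean a smooth projective surface over $k$ on which $G$ acts regularly and generically freely. It is {\em linearizable} if it is $G$-birational to $\bP(V)$, for some three-dimensional representation $V$ of $G$. This note is devoted to a new proof of the following result of B\"ohning, von Bothmer, and Tschinkel \cite{BBT}.

\begin{theo*}
If $X$ is a linearizable $G$-surface, then $\rD^b(X)$ admits a full $G$-equivariant exceptional sequence.
\end{theo*}

Such sequences lift along blowups, so the difficulty is to control the minimal models of $X$. In \cite{BBT} this is done one degree at a time, using the classification and rigidity results of \cite{DI} and \cite{Pro}, and equivariant Burnside groups for two remaining families of conic bundles. Another route is provided by the atomic decompositions of Elagin, Schneider, and Shinder \cite{ESS}, whose construction requires a check of every type of Sarkisov link.

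In Section~\ref{sect:equi}, we show directly that a linearizable minimal surface has degree at least $5$. The bound is known: it is the equivariant form of a theorem of Segre, Manin, and Iskovskikh, usually derived from the classification of links \cite{Isk}. Our argument looks at classes of square $-2$ orthogonal to all $G$-invariant classes:
\begin{itemize}
\item on an equivariant blowup of $\bP^2$, each of them is a difference of two exceptional classes;
\item on a minimal surface of degree at most $4$, four of them form a Dynkin diagram $D_4$.
\end{itemize}
Such differences cannot form a $D_4$, and the bound follows. Root systems in Picard groups, and the fact that blowups contribute permutation summands, go back to Manin \cite{Man}. Keeping track of the bilinear form on these summands is in the spirit of Clemens and Griffiths \cite{CG}. We do not know of an earlier proof of the bound along these lines.

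Section~\ref{sect:derived} collects standard facts about exceptional sequences. In Section~\ref{sect:surf}, we treat degrees at least $5$ and finish the proof. On Del Pezzo surfaces our sequences are those of Karpov and Nogin \cite{KN}, which have been used with group or Galois actions in \cite{Ela, AB, CT, BBT, ESS}; we derive them in a way that also covers conic bundles. The passage to minimal models and the linearization of line bundles follow the plan of \cite{BBT}, and are proved here. Beyond textbook surface theory, the only inputs are the equivariant minimal model program, the formulas of Beilinson and Orlov, and mutations. We close with a converse, which is not needed for the theorem.

\section{Equivariant geometry}
\label{sect:equi}

\subsection*{Terminology}
A {\em conic bundle} is a smooth projective surface with a morphism to $\bP^1$ whose fibers are reduced plane conics. By the equivariant minimal model program \cite[Theorem 3.8]{DI}, every rational $G$-surface $X$ arises, by successive blowups of $G$-orbits, from a $G$-surface $S$ which is either
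\begin{itemize}
\item a Del Pezzo surface with $\Pic(S)^G\simeq\bZ$, or
\item a $G$-equivariant conic bundle with $\Pic(S)^G\simeq\bZ^2$.
\end{itemize}
We call any such $S$ a {\em minimal model} of $X$, and $d=K_S^2$ its {\em degree}.

If $S\not\simeq\bP^2$, we regard $S$ as a conic bundle. In the second case we use the given fibration. In the first, $S$ is $\bP^1\times\bP^1$ or a blowup of $\bP^2$ in points in general position, and we use a ruling or the projection from one of the points; this fibration need not be equivariant. There are $s=8-d$ singular fibers. Contracting one component $E_i$ of each presents $S$ as the blowup of a Hirzebruch surface $\bF_n$ in $s$ distinct points. The class $f$ of a fiber and the classes $e_1,\dots,e_s$ of the $E_i$ satisfy
$$
f^2=f\cdot e_i=0,\quad e_i\cdot e_j=-\delta_{ij},\quad K_S\cdot f=-2,\quad K_S\cdot e_i=-1.
$$
In both cases,
\begin{equation}
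\label{eqn:span}
\Pic(S)^G\subset \bQ K_S+\bQ f.
\end{equation}

\subsection*{Four roots}
Suppose that $d\le4$, so that $s\ge4$, and put
\begin{equation}
\label{eqn:roots}
\begin{aligned}
\alpha_0&=e_2-e_3, &\qquad \alpha_1&=e_1-e_2,\\
\alpha_2&=e_3-e_4, & \alpha_3&=f-e_1-e_2.
\end{aligned}
\end{equation}
Each of these classes has square $-2$. The classes $\alpha_1,\alpha_2,\alpha_3$ are pairwise orthogonal, and each has intersection number $1$ with $\alpha_0$. All four are orthogonal to $K_S$ and $f$, hence to $\Pic(S)^G$, by \eqref{eqn:span}. For a birational morphism of $G$-surfaces $q\colon W\to S$, the classes $q^*\alpha_i$ have the same intersection matrix as the $\alpha_i$, and
\begin{equation}
\label{eqn:orth}
q^*\alpha_i\cdot D=\alpha_i\cdot q_*D=0\quad\text{for all } D\in\Pic(W)^G.
\end{equation}

\begin{lemm}
\label{lemm:pairs}
Let $u_0,\dots,u_3\in\bZ^m$ be vectors with coordinate sum $0$ and square $2$, for the standard dot product. If $u_1,u_2,u_3$ are pairwise orthogonal, then one of them is orthogonal to $u_0$.
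\end{lemm}

\begin{proof}
Each $u_i$ has exactly two nonzero coordinates, $1$ and $-1$. Two such vectors are orthogonal if and only if their supports are disjoint. A set with two elements cannot meet three disjoint sets.
\end{proof}

\subsection*{Linearizable actions}

\begin{prop}
\label{prop:lin}
Let $S$ be a linearizable minimal model. Then
\begin{enumerate}
\item $K_S^2\ge5$;
\item for every subgroup $H\subseteq G$, every line bundle in $\Pic(S)^H$ admits an $H$-linearization.
\end{enumerate}
\end{prop}

\begin{proof}
Resolve a $G$-birational map $\bP(V)\dashrightarrow S$ by repeatedly blowing up orbits of indeterminacy points:
$$
\bP(V)\stackrel{p}{\longleftarrow}W\stackrel{q}{\longrightarrow}S.
$$
Let $\ell$ be the class of $p^*\cO(1)$, and let $\varepsilon_1,\dots,\varepsilon_m$ be the total transforms on $W$ of the exceptional curves of these blowups. The group $G$ fixes $\ell$ and permutes the divisors $\varepsilon_j$. The classes $\ell,\varepsilon_1,\dots,\varepsilon_m$ form an orthogonal basis of $\Pic(W)$, with $\ell^2=1$ and $\varepsilon_j^2=-1$.

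(1) Suppose that $K_S^2\le4$. By \eqref{eqn:orth}, the four classes $q^*\alpha_i$ are orthogonal to $\ell$ and to $\sum_j\varepsilon_j$. Thus they lie in $\bigoplus_j\bZ\varepsilon_j$ and have coordinate sum $0$. The intersection form on this lattice is minus the dot product, so this contradicts Lemma~\ref{lemm:pairs}.

(2) For $L\in\Pic(S)^H$, write
$$
q^*L\simeq p^*\cO(a)\otimes\cO_W(B),\qquad B=\textstyle\sum_j b_j\varepsilon_j.
$$
The coefficients $b_j$ are constant on $H$-orbits, so the divisor $B$ is $H$-stable and $\cO_W(B)$ is $H$-linearized. The action on $V$ linearizes $\cO(a)$. This linearizes $q^*L$, and with it $q_*q^*L\simeq L$.
\end{proof}

\section{Derived categories}
\label{sect:derived}

\subsection*{Terminology}
We write $\rD^b(X)$ for the bounded derived category of coherent sheaves on a $G$-surface $X$; pullbacks are derived. A sequence $(A_1,\dots,A_r)$ of objects is {\em exceptional} if $\RHom(A_i,A_i)=k$ and $\RHom(A_j,A_i)=0$ for $j>i$, and {\em full} if it generates $\rD^b(X)$. A {\em $G$-linearization} of an object $A$ is a family of isomorphisms $\lambda_g\colon A\to g^*A$ with $\lambda_{gg'}=g'^*(\lambda_g)\circ\lambda_{g'}$.

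\begin{defi}[\cite{CT, BBT}]
A full exceptional sequence is {\em $G$-invariant} if $G$ permutes the isomorphism classes of its terms. It is {\em $G$-equivariant} if, moreover, each term admits a linearization for the stabilizer of its isomorphism class.
\end{defi}

\subsection*{Standard constructions}
We use the following facts, see \cite{Orl} for the first two and \cite{Bon} for the others.
\begin{itemize}
\item {\em Projective bundles.} The sequence $(\cO,\cO(1),\cO(2))$ on $\bP^2$ is full exceptional. So is the sequence
\begin{equation}
\label{eqn:Fn}
(\cO,\ \cO(f),\ \cO(h),\ \cO(h+f))
\end{equation}
on $\bF_n$, for any class $h$ with $h\cdot f=1$.
\item {\em Blowups.} Let $\pi\colon\tilde X\to X$ be the blowup of distinct points, with exceptional curves $E_1,\dots,E_t$. If $(A_1,\dots,A_r)$ is full exceptional, then so is
\begin{equation}
\label{eqn:blow}
(\pi^*A_1,\dots,\pi^*A_r,\ \cO_{E_1},\dots,\cO_{E_t}).
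\end{equation}
\item {\em Rotation.} The sequence $(A_1,\dots,A_r)$ is full exceptional if and only if $(A_2,\dots,A_r,A_1(-K_X))$ is.
\item {\em Mutation.} A sequence stays full exceptional when adjacent terms $(A,B)$ are replaced by $(L,A)$ or by $(B,R)$, where $L$ and $R$ are defined by the triangles
$$
L\to\RHom(A,B)\otimes A\to B,\qquad R\to A\to\RHom(A,B)^\vee\otimes B.
$$
\end{itemize}

\subsection*{Group actions}
The next two lemmas are well known.

\begin{lemm}
\label{lemm:blow}
Let $\pi\colon\tilde X\to X$ be the blowup of a $G$-orbit. If $X$ has a full $G$-invariant, respectively $G$-equivariant, exceptional sequence, then so does $\tilde X$.
\end{lemm}

\begin{proof}
Take \eqref{eqn:blow}. Since $\pi^*$ is fully faithful, $\pi^*A_i$ has the same stabilizer as $A_i$, and linearizations pull back. The sheaves $\cO_{E_j}$ are permuted by $G$, and each is linearized by the action of its stabilizer on $E_j$.
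\end{proof}

\begin{lemm}
\label{lemm:coprime}
Let $A\in\rD^b(X)$ be an exceptional object with $g^*A\simeq A$ for all $g\in G$. If $\chi(A)$ and $\chi(A\otimes\Omega^1_X)$ are coprime, then $A$ admits a $G$-linearization.
\end{lemm}

\begin{proof}
Choose isomorphisms $\lambda_g\colon A\to g^*A$. As $\operatorname{End}(A)=k$, we have $g'^*(\lambda_g)\circ\lambda_{g'}=c(g,g')\lambda_{gg'}$ for a $2$-cocycle $c$. The $\lambda_g$ can be rescaled to a linearization if $[c]\in\rH^2(G,k^\times)$ vanishes. For a $G$-linearized vector bundle $\cF$, the $\lambda_g$ induce automorphisms $T_g$ of $\rH^i(X,A\otimes\cF)$ with $T_gT_{g'}=c(g,g')T_{gg'}$. Taking determinants shows that $[c]$ is killed by the dimension of each of these spaces, hence by $\chi(A\otimes\cF)$. Now take $\cF=\cO_X$ and $\cF=\Omega^1_X$.
\end{proof}

\section{Rational surfaces}
\label{sect:surf}

\subsection*{Degree at least five}

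\begin{prop}
\label{prop:seq}
A minimal model $S$ of degree $d\ge5$ has a full $G$-invariant exceptional sequence in which every term is a line bundle or admits a $G$-linearization.
\end{prop}

\begin{proof}
\textbf{Case $d=9,8$:}
On $\bP^2$, take $(\cO,\cO(1),\cO(2))$. On $\bF_n$, take \eqref{eqn:Fn}, with $h$ the class of a section of square $-n$. Automorphisms act trivially on $\Pic(\bF_n)$ when $n>0$, and preserve $\{f,h\}$ when $n=0$.

\medskip

From now on, $S$ is the blowup of $\bF_n$ in $s=8-d\in\{1,2,3\}$ points. Replacing $E_1$ by the other component of its fiber changes $n$ by $\pm1$, so we may assume that $n$ is odd. Let $h$ be the class of the negative section of $\bF_n$ plus $\frac{n+1}{2}f$. Then
$$
h^2=h\cdot f=1,\qquad K_{\bF_n}=-2h-f.
$$
Pull $h$ back to $S$ and put $e_0:=h-f$. The classes $h,e_0,\dots,e_s$ form an orthogonal basis of $\Pic(S)$, with $e_i^2=-1$ and $-K_S=3h-\sum_{i=0}^se_i$. Set
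$$
h':=-K_S-h=2h-\textstyle\sum_{i=0}^se_i.
$$
Rotating the last term of \eqref{eqn:Fn} to the front, and then blowing up, gives the full exceptional sequence
$$
(\cO(-h),\ \cO,\ \cO(h-e_0),\ \cO(h),\ \cO_{E_1},\dots,\cO_{E_s})
$$
on $S$. Since $\cO(h)$ is trivial on $E_i$, we have $\RHom(\cO(h),\cO_{E_i})=k$, and the pair $(\cO(h),\cO_{E_i})$ mutates to $(\cO(h-e_i),\cO(h))$. Do this for $i=1,\dots,s$, and rotate $\cO(-h)$ to the end. The result is
\begin{equation}
\label{eqn:seq}
(\cO,\ \cO(h-e_0),\dots,\cO(h-e_s),\ \cO(h),\ \cO(h')).
\end{equation}

For each $j$, the group $G$ preserves the set
$$
\Sigma_j:=\{D\in\Pic(S)\mid D^2=j,\ -K_S\cdot D=j+2\}.
$$
A class $D=ah-\sum b_ie_i$ lies in $\Sigma_j$ exactly when $\sum b_i=3a-j-2$ and $\sum b_i^2=a^2-j$. By Cauchy--Schwarz, this forces
$$
(3a-j-2)^2\le(s+1)(a^2-j).
$$
If $j=0$ and $s\le3$, or if $j=1$ and $s\le2$, we get $a\in\{1,2\}$. Then $\sum b_i=\sum b_i^2$, so that $a^2-j$ of the $b_i$ equal $1$ and the others vanish.

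\medskip

\noindent
\textbf{Case $d=7,6$:}
Here $s\le2$, and we have found that
$$
\Sigma_0=\{h-e_0,\dots,h-e_s\},\qquad h\in\Sigma_1\subseteq\{h,h'\}.
$$
Since $h+h'=-K_S$, the set $\{h,h'\}$ is $G$-stable. Thus \eqref{eqn:seq} is $G$-invariant.

\medskip

\noindent
\textbf{Case $d=5$:}
Here $\Sigma_0=\{h-e_0,\dots,h-e_3,h'\}$. Mutate the last two terms of \eqref{eqn:seq} to obtain
$$
(\cO,\ \cO(h-e_0),\dots,\cO(h-e_3),\ \cO(h'),\ \cE).
$$
The six line bundles are permuted by $G$, so their left orthogonal $\langle\cE\rangle\simeq\rD^b(k)$ is $G$-stable. Hence each $g^*\cE$ is a shift of $\cE$. The shift is zero, because both objects have their nonzero cohomology sheaves in the same degrees.

By Riemann--Roch,
$$
\chi(\cO(D))=1+\tfrac12D\cdot(D-K_S),\qquad
\chi(\Omega^1_S(D))=D^2+\chi(\Omega_S^1)=D^2-5.
$$
In particular, $\chi(\cO(h'-h))=-1$, and the mutation triangle gives $[\cE]=[\cO(h)]+[\cO(h')]$ in $\rK_0(S)$. Since $h\in\Sigma_1$ and $h'\in\Sigma_0$,
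$$
\chi(\cE)=3+2=5,\qquad\chi(\cE\otimes\Omega^1_S)=-4-5=-9.
$$
By Lemma~\ref{lemm:coprime}, $\cE$ admits a $G$-linearization.
\end{proof}

\subsection*{Linearizable surfaces}

\begin{theo}
\label{theo:main}
If $X$ is a linearizable $G$-surface, then $\rD^b(X)$ admits a full $G$-equivariant exceptional sequence.
\end{theo}

\begin{proof}
Let $S$ be a minimal model of $X$. It is linearizable, so $K_S^2\ge5$, by Proposition~\ref{prop:lin}(1). Proposition~\ref{prop:seq} provides a full $G$-invariant exceptional sequence on $S$, and it is $G$-equivariant by Proposition~\ref{prop:lin}(2). Lemma~\ref{lemm:blow} carries it to $X$.
\end{proof}

\subsection*{A converse}
The same four classes show that the degree bound is also necessary; compare \cite{AB} for Del Pezzo surfaces over nonclosed fields.

\begin{prop}
\label{prop:conv}
Let $X$ be a rational $G$-surface and $S$ a minimal model of $X$. Then $X$ has a full $G$-invariant exceptional sequence if and only if $K_S^2\ge5$.
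\end{prop}

\begin{proof}
Sufficiency follows from Proposition~\ref{prop:seq} and Lemma~\ref{lemm:blow}. Conversely, such a sequence gives a basis of $\rK_0(X)$ permuted by $G$. For distinct basis vectors, draw an arrow $v\to w$ if the Euler pairing $\chi(v,w)$ is nonzero. This graph is $G$-invariant and has no oriented cycles. No path of positive length leads from $v$ to $g^*v$, since its translates would form a cycle. So there are no arrows inside an orbit, and all arrows between two given orbits point the same way.

Let $M\subset\rK_0(X)$ be the kernel of $\sum_gg^*$. It is the direct sum, over the orbits $O$, of the lattices $M_O$ of vectors supported on $O$ with coordinate sum $0$. Elements of $M$ have rank $0$, so $\chi(u,u')=-c_1(u)\cdot c_1(u')$ on $M$, by Riemann--Roch. Between distinct summands $M_O$, this symmetric form vanishes in one order, hence in both. Therefore $\chi|_M$ is the dot product in our basis.

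Suppose that $K_S^2\le4$, and pull the classes \eqref{eqn:roots} back to $X$. By \eqref{eqn:orth}, $\sum_gg^*\alpha_i$ is orthogonal to all of $\Pic(X)$, so it is zero. For a point $x\in X$, the class $u_i=[\cO(\alpha_i)]-[\cO]+[\cO_x]$ has Chern character $(0,\alpha_i,0)$. The Chern character of a rational surface is injective, so $u_i\in M$. Since $\chi(u_i,u_j)=-\alpha_i\cdot\alpha_j$, this contradicts Lemma~\ref{lemm:pairs}.
\end{proof}

\begin{exam}
In \cite[Section 4]{BBT}, a computer calculation shows that a certain quartic Del Pezzo surface, minimal for $G=C_3\rtimes C_4$, has no full $G$-invariant exceptional sequence. This is a special case of Proposition~\ref{prop:conv}. That action is stably linearizable \cite[Proposition 6.1]{TZ}, so Theorem~\ref{theo:main} does not extend to stably linearizable surfaces.
\end{exam}

\end{document}
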